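\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Qbar}{{\overline{\Q}}}
\newcommand{\Fpbar}{\overline{\F}_p}
\newcommand{\Zpbar}{\overline{\Z}_p}
\newcommand{\GQp}{{G_{\Q_p}}}
\newcommand{\wbar}{{\overline{w}}}
\newcommand{\Wbar}{\overline{W}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\diag}{diag}

\newtheorem{ithm}{Theorem}
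\swapnumbers
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}
\makeatletter
\let\c@equation\c@subsubsection
\makeatother
\renewcommand{\theequation}{\thesubsubsection}

\title[The non-ordinary locus and mod $p$ cohomology]
{A congruence relation on the non-ordinary locus, and the mod $p$
cohomology of unitary Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the vanishing theorems of Emerton and Gee for
the mod $p$ cohomology of $U(n-1,1)$-Shimura varieties of arbitrary
level at~$p$. The proof takes place at an auxiliary prime $\ell$ of good
reduction. Below the middle degree the cohomology injects into that of the
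non-ordinary locus, and a count of subspaces of $\F_\ell^n$ shows that on
this locus the Hecke polynomial is divisible by
$(t-\Frob)(t-\ell\,\Frob)$.
\end{abstract}

\maketitle

This paper gives a short proof, by classical methods, of the following
theorem of Emerton and Gee \cite{EG}. Here $F$ is an imaginary quadratic
field in which $p$ splits.

\begin{ithm}\label{thm:one}
Let $\cF$ be a canonical $\Fpbar$-local system on a projective
$U(2,1)$-Shimura variety $X$ over $F$ of sufficiently small level, and let
$\m$ be a maximal ideal of the Hecke algebra having an associated
representation $\rho_\m:G_F\to\GL_3(\Fpbar)$. Assume that
$\SL_3(\F_q)\subset\rho_\m(G_F)\subset\Fpbar^\times\SL_3(\F_q)$ for some
power $q$ of $p$, and that $\rho_\m|_\GQp$ is irreducible and $1$-regular.
Then $H^j(X_\Qbar,\cF)_\m=0$ unless $j=2$.
\end{ithm}

(The terminology is recalled in Subsections~\ref{subsec:setup}
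and~\ref{subsec:regular}. No condition is placed on the level at $p$.)
The proof works in every dimension, and needs only one of the
hypotheses on $\rho_\m$.

\begin{ithm}\label{thm:two}
Let $\cF$ be a canonical $\Fpbar$-local system on a projective
$U(n-1,1)$-Shimura variety $X$ over $F$ of sufficiently small level, and let
$\m$ have an associated representation $\rho_\m:G_F\to\GL_n(\Fpbar)$. If
$\rho_\m|_\GQp$ is $1$-regular, then $H^j(X_\Qbar,\cF)_\m=0$ unless
$j=n-1$.
\end{ithm}

Together with a computation of $H^0$, this gives the general vanishing
theorem \cite[Thm.~3.4.2]{EG} and its integral form (see
Corollaries~\ref{cor:EG} and~\ref{cor:integral}). We also obtain the
following statement, which contains the restrictions found in
\cite[Thm.~3.5.3]{EG} on three-dimensional subrepresentations of $H^1$.

\begin{ithm}\label{thm:three}
For $X$ and $\cF$ as in Theorem~{\em\ref{thm:one}}, every irreducible
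subquotient of the $G_F$-representation $H^1(X_\Qbar,\cF)$ is
one-dimensional.
\end{ithm}

\smallskip
{\bf The congruence relation.}
Let $\ell\ne p$ be a prime of good reduction which splits in $F$. The
ordinary locus of $X$ modulo $\ell$ is affine, so the cohomology of $X$
below the middle degree injects into that of the non-ordinary locus $Z$.

For a modular curve $Z$ is the set of supersingular points. At such a
point all $\ell+1$ subgroups of order $\ell$ reduce to the kernel of
Frobenius. Thus $T_\ell=(1+\ell)\Frob$ on $Z$, and the Hecke polynomial
becomes $(t-\Frob)(t-\ell\,\Frob)$. For $U(n-1,1)$ the formal group that
governs the Hecke operators is still one-dimensional, so its only finite
subgroups are kernels of powers of Frobenius. Counting subgroups
shows that $(t-\Frob)(t-\ell\,\Frob)$ still divides the Hecke polynomial,
as an operator on zero-cycles on $Z$. A relation between finite
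correspondences which holds on zero-cycles also holds on cohomology.

Hence if $\m$ occurs outside the middle degree, its Hecke polynomial at
every such $\ell$ has two roots with ratio $\ell$. By the Chebotarev
density theorem, every $\rho_\m(g)$ then has two eigenvalues with ratio
$\omega(g)$, where $\omega$ is the mod $p$ cyclotomic character. If
$\rho_\m|_\GQp$ is $1$-regular, this fails for a generator of tame
inertia at $p$.

Section~\ref{sec:corr} proves what we need about correspondences, and
Section~\ref{sec:count} contains the count. The theorems are proved in
Section~\ref{sec:Shimura}, with the help of two lemmas on Galois
representations from Section~\ref{sec:group}. The proof of
Theorem~\ref{thm:two} takes as given the smooth integral model of $X$ at
$\ell$, the ampleness of its Hodge bundle, the basic theorems of \'etale
cohomology, and the Chebotarev density theorem.

\smallskip
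{\bf Remarks on earlier work.}
What we offer is a proof, rather than a new vanishing theorem.
Emerton and Gee work at the prime $p$, using semistable models, comparison
theorems and Breuil modules. Their results in $p$-adic Hodge theory are of
independent interest, and are neither used nor reproved here.

Vanishing under a condition at one auxiliary prime
(Theorem~\ref{thm:generic} below) is due to Boyer \cite{Boyer} and to
Caraiani--Scholze \cite{CS}. Boyer's paper is the closest to this one. From
it we take the idea of combining the affineness of Newton strata at
$\ell$ with the presence of Satake parameters $\alpha,\ell\alpha$ on the
non-ordinary strata. Boyer works with all the strata and with Drinfeld
level structures, and finds these parameters through his computation of
the characteristic zero cohomology of the strata in terms of automorphic
representations. Here that input is replaced by Lemmas~\ref{lem:cycles}
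and~\ref{lem:count}, the level at $\ell$ stays hyperspecial, and only the
classical Hasse invariant is used.

Koshikawa \cite{Kos20} formulated a refinement of Boyer's theorem which
includes Corollary~\ref{cor:roots}, and deduced from it that
irreducibility of $\rho_\m$ suffices in Theorem~\ref{thm:one}.
Theorem~\ref{thm:three} is implicit in \cite[\S3]{Kos20}, and our
deduction of it from Corollary~\ref{cor:roots} follows his.
Factorisations of Hecke polynomials according to Newton strata are
familiar from work on the Eichler--Shimura relation
\cite{Wedhorn,Koskivirta,Lee}.

The other proofs of Theorem~\ref{thm:generic} and its variants that we
know of use the Hodge--Tate period map and the trace formula \cite{CS}, the
work of Fargues--Scholze \cite{Kos21,Liu,AHTW}, or the categorical local
Langlands correspondence \cite{YZ}. Those methods reach many more Shimura
varieties than ours, which depends on the signature being $(n-1,1)$. We
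use no result from any of the papers discussed in these remarks.

\smallskip
{\bf Conventions.}
The letters $p$ and $\ell$ denote distinct primes. We put
$k=\overline{\F}_\ell$, write $\cO$ for the ring of Witt vectors of $k$,
and set
\[c_i=(-1)^i\ell^{i(i-1)/2},\qquad\text{so that}\qquad
c_{i+1}=-\ell^ic_i.\]
Cohomology is \'etale cohomology, with coefficients in $\Fpbar$ when none
are shown. Galois representations are continuous, and Frobenius elements
are geometric.

\section{Finite correspondences}\label{sec:corr}

The material of this section is standard (compare the weightings of
\cite[Exp.~XVII, \S6.2]{SGA4}). We give proofs in the form that we need.

\subsection{Zero-cycles and cohomology}
Let $S$ be a separated scheme of finite type over a field or over $\cO$.
All morphisms are taken over this base.

\begin{defn}
A \emph{weighted correspondence} $\gamma=(Y,\pi,\pi',\tau)$ on $S$
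consists of a finite morphism $\pi:Y\to S$, a morphism $\pi':Y\to S$, and
a map of \'etale sheaves $\tau:\pi_*\Z\to\Z$.
\end{defn}

The stalk of $\pi_*\Z$ at a geometric point $x$ is free on the geometric
points $y$ above $x$. So $\tau$ assigns to each $y$ an integer $m(y)$, its
\emph{weight}. We let $\gamma$ act on cohomology by
\[\gamma^*:H^j(S)\xrightarrow{\pi'^*}H^j(Y)=H^j(S,\pi_*\Fpbar)
\xrightarrow{\ \tau\ }H^j(S).\]
When the base is $k$, we also let it act on the group $\Z[S(k)]$ of
zero-cycles by
\[\gamma_*[x]=\sum_{\pi(y)=x}m(y)\,[\pi'(y)].\]

We form $\Z$-linear combinations of weighted correspondences by taking
disjoint unions and scaling $\tau$. For an endomorphism $\varphi$ of $S$
we put $\varphi\gamma=(Y,\pi,\varphi\pi',\tau)$, so that
$(\varphi\gamma)_*=\varphi_*\gamma_*$ and
$(\varphi\gamma)^*=\gamma^*\varphi^*$.

Since $\pi$ is finite, $\pi_*$ commutes with base change. We may therefore
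change the base ring. We may also restrict $\gamma$ to a closed subscheme
$Z$ such that $\pi'(\pi^{-1}Z)\subset Z$ as sets, replacing $Y$ by
$(\pi^{-1}Z)_{\mathrm{red}}$. Both operations preserve the weights, and the
pull-back maps on cohomology commute with $\gamma^*$.

\begin{lemma}\label{lem:cycles}
Suppose that the base is $k$. If $\gamma_*=0$, then $\gamma^*=0$.
\end{lemma}

\begin{proof}
Let $\Gamma\subset S\times S$ be the image of the finite morphism
$(\pi,\pi')$, with projections $q,q':\Gamma\to S$. Then $q$ is finite. As
$\pi'$ factors through $q'$, the map $\gamma^*$ is the composite of
$q'^*:H^j(S)\to H^j(\Gamma)=H^j(S,q_*\Fpbar)$ with the map induced by
\[q_*\Z\longrightarrow\pi_*\Z\xrightarrow{\ \tau\ }\Z.\]
On the stalk at $x\in S(k)$, this map of sheaves sends the basis element
$(x,x')\in\Gamma(k)$ to the coefficient of $[x']$ in $\gamma_*[x]$. It
therefore vanishes at every closed point, and so is zero.
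\end{proof}

\subsection{Specialisation}
The next lemma extends a correspondence to the special fibre and computes
its weights there. It requires no flatness.

\begin{lemma}\label{lem:weights}
Let $\cS$ be smooth over $\cO$, and let $\pi:\cY\to\cS$ be a finite morphism
which is \'etale over the generic fibre. There is a map
$\tau:\pi_*\Z\to\Z$ with the following properties.
\begin{enumerate}
\item On the generic fibre $\tau$ is the trace map; that is, all weights
there are $1$.
\item Let $R$ be the ring of integers in a finite extension of
$\cO[1/\ell]$, and let $\tilde x\in\cS(R)$ lift $x\in\cS(k)$. Suppose that
all points of $\cY$ above the generic point of $\tilde x$ are rational over
$R[1/\ell]$. Then the weight of a point $y\in\cY(k)$ above $x$ is the number
of points of $\cY(R)$ above $\tilde x$ which reduce to $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\iota$ be the inclusion of the generic fibre of $\cS$. A connected
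\'etale $\cS$-scheme is normal and flat over $\cO$, so its generic fibre is
non-empty and connected. Thus $\iota_*\Z=\Z$, and we define $\tau$ to be
$\pi_*\Z\to\iota_*\iota^*\pi_*\Z\to\iota_*\Z=\Z$, the second arrow being
the trace.

For (2), pull back along $\tilde x$. Since $R$ is strictly Henselian,
$\cY\times_\cS\Spec R$ is a disjoint union of finite local $R$-schemes
$\cY_y$, one for each $y$ above $x$. The map $\tau$ sends the characteristic
function of $\cY_y$ to a constant function on $\Spec R$. Its value is $m(y)$
at the closed point, and $\#\cY_y(R[1/\ell])=\#\cY_y(R)$ at the generic
point.
\end{proof}

\section{One-dimensional $\ell$-divisible groups}\label{sec:count}

\subsection{Reduction of subgroups}
Let $\cG$ be an $\ell$-divisible group over $k$ of dimension one and height
$n$, whose connected part has height $h$. Write $\cG[\Fr^a]$ for the kernel
of the $a$th iterate of Frobenius. It has order $\ell^a$.

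\begin{lemma}\label{lem:subgroups}
\leavevmode
\begin{enumerate}
\item Every finite subgroup scheme of $\cG$ has the form
$\cG[\Fr^a]\times E$, where $a\ge0$ and $E$ is a finite subgroup of
$\cG(k)$.
\item Let $\tilde\cG$ be a lift of $\cG$ to the ring of integers $R$ in a
finite extension of $\cO[1/\ell]$, large enough that
$M:=\tilde\cG[\ell](R)$ is isomorphic to $\F_\ell^n$. Then the reduction
map $M\to\cG[\ell](k)$ is surjective, with kernel $M^0$ of dimension $h$.
If $W\subset M$ is a subspace with image $\Wbar\subset\cG[\ell](k)$, then
the flat closure of $W$ in $\tilde\cG[\ell]$ has special fibre
$\cG[\Fr^{\dim W-\dim\Wbar}]\times\Wbar$.
\end{enumerate}
\end{lemma}

\begin{proof}
A finite commutative group scheme over $k$ is the product of its connected
and reduced parts. A connected finite subgroup of $\cG$ is a closed subscheme
of the formal group $\Spf k[[T]]$, and so is determined by its order. This
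proves (1).

The closure of $W$ is finite flat of order $\#W$. As a set it is the union
of the sections belonging to $W$, so its group of $k$-points is $\Wbar$.
Its special fibre is now determined by (1). For $W=M$ the closure is
$\tilde\cG[\ell]$, so $M$ surjects onto $\cG[\ell](k)\cong\F_\ell^{n-h}$.
\end{proof}

\subsection{Counting subspaces}
The following identity is the source of the congruence relation.

\begin{lemma}\label{lem:count}
Let $M^0\subset M$ be $\F_\ell$-vector spaces of dimensions $h$ and $n$,
and write $\Wbar$ for the image in $M/M^0$ of a subspace $W$. In the free
$\Z[t,u]$-module on the set of subspaces of $M/M^0$, the element
\[\sum_{W\subset M}c_{\dim W}\,t^{n-\dim W}\,u^{\dim W-\dim\Wbar}\,[\Wbar]\]
is divisible by $(t-u)(t-\ell u)\cdots(t-\ell^{h-1}u)$.
\end{lemma}

\begin{proof}
For a subspace $L\subset M^0$ of dimension $a$, put
\[Q_L=\sum_{W\subset M/L}c_{\dim W}\,\ell^{a\dim W}\,t^{n-a-\dim W}\,
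u^{\dim W-\dim\Wbar}\,[\Wbar].\]
The element in the statement is $Q_0$. It suffices to show that
$Q_L=(t-\ell^au)Q_{L'}$ whenever $L\subset L'\subset M^0$ and
$\dim L'=a+1$.

Let $W\subset M/L'$ have dimension $i$. The subspaces of $M/L$ with image
$W$ are the preimage of $W$, which has dimension $i+1$, and the $\ell^i$
complements to the line $L'/L$ in that preimage, which have dimension $i$.
Their total contribution to $Q_L$ is
\[\bigl(\ell^i\cdot c_i\ell^{ai}\,t+c_{i+1}\ell^{a(i+1)}\,u\bigr)\,
t^{n-a-1-i}\,u^{i-\dim\Wbar}\,[\Wbar].\]
As $c_{i+1}=-\ell^ic_i$, the first factor equals
$(t-\ell^au)\,c_i\ell^{(a+1)i}$. So the contribution is $t-\ell^au$ times
the term of $Q_{L'}$ indexed by $W$.
\end{proof}

\section{The cohomology of $U(n-1,1)$-Shimura varieties}\label{sec:Shimura}

\subsection{Local systems and Hecke operators}\label{subsec:setup}
We use the setting of \cite[\S3]{EG}. Let $n\ge2$, and let $D$ be a central
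division algebra of dimension $n^2$ over $F$, with an involution $*$ of the
second kind. Let $G$ be the algebraic group over $\Q$ of elements
$x\in D^\times$ for which $xx^*$ lies in $\mathbb{G}_m$, and assume that
$G(\R)\cong GU(n-1,1)$. Let $K\subset G(\A^\infty)$ be a compact open
subgroup which is \emph{sufficiently small}, meaning that its projection to
$G(\Q_q)$ is torsion-free for some prime $q$. The Shimura variety $X=X(K)$
is smooth and projective over $F$, of dimension $d=n-1$.

Let $K'\subset K$ be an open normal subgroup, and let $V$ be a
finite-dimensional $\Fpbar$-representation of $K/K'$. The $K/K'$-torsor
$X(K')\to X$ gives rise to a local system $\cF_V$ on $X$, and the local
systems so obtained are called \emph{canonical}. Fix a multiple $N$ of $p$
such that $K$ and $K'$ have a hyperspecial direct factor at every prime not
dividing $N$.

Call a place $w$ of $F$ \emph{good} if it lies over a prime $\ell\nmid N$
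which splits in $F$, as $w\wbar$ say. The $w$-component and the similitude
factor then identify $G(\Q_\ell)$ with $\GL_n(\Q_\ell)\times\Q_\ell^\times$.
Let $T_w^{(i)}$ be the Hecke operator of
$\bigl(\diag(\ell1_i,1_{n-i}),1\bigr)$, and put
\[P_w(t)=\sum_{i=0}^nc_i\,T_w^{(i)}\,t^{n-i}.\]
The spherical Hecke algebras of these groups $G(\Q_\ell)$ act on
$H^j(X_\Qbar,\cF_V)$, commuting with each other and with $G_F$. Let $\T$ be
the polynomial ring over $\Zpbar$ on the $T_w^{(i)}$, for $w$ good and
$1\le i\le n$, and let $\m\subset\T$ be a maximal ideal with residue field
$\Fpbar$. A representation $\rho_\m:G_F\to\GL_n(\Fpbar)$ is
\emph{associated} to $\m$ if, for all but finitely many good $w$, it is
unramified at $w$ and $\rho_\m(\Frob_w)$ has characteristic polynomial
$P_w\bmod\m$.

The element with coordinates $(g,1)$ at $w$ has coordinates
$({}^tg^{-1},1)$ at $\wbar$. Hence $T_\wbar^{(i)}$ is the transpose of the
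correspondence $T_w^{(i)}$, and
$T_\wbar^{(i)}=T_w^{(n-i)}(T_w^{(n)})^{-1}$ in the spherical Hecke algebra.
Comparing coefficients gives the following, for any $\Fpbar$-valued character
of that algebra:
\begin{equation}\label{eqn:roots}
\text{if $P_w$ has roots $\alpha_1,\dots,\alpha_n$, then $P_\wbar$ has
roots $\ell^{n-1}/\alpha_1,\dots,\ell^{n-1}/\alpha_n$.}
\end{equation}

\subsection{Good reduction}\label{subsec:model}
Fix a good place $w$, over $\ell$. We recall three standard facts.
\begin{enumerate}
\item There is a smooth projective scheme $\cX$ over $\cO_{F_w}=\Z_\ell$
which classifies abelian schemes $A$ of dimension $n^2$, up to
prime-to-$\ell$ isogeny, with the following structures: an action of a
maximal $\Z_{(\ell)}$-order of $D^{\mathrm{op}}$ satisfying the determinant
condition, a compatible prime-to-$\ell$ polarisation up to scalars, and a level
structure away from $\ell$. Its generic fibre is a disjoint union of copies
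of $X_{F_w}$ \cite[\S\S5, 8]{Kottwitz}. An identity between Hecke and Galois
operators holds for the union exactly when it holds for $X$, so we do not
distinguish the two.
\item The action and the polarisation give a decomposition
$A[\ell^\infty]=\cG^n\times(\cG^\vee)^n$, where $\cG$ is an $\ell$-divisible
group over $\cX$ of height $n$, whose fibres in characteristic $\ell$ have
dimension one \cite[\S III.4]{HT}.
\item The Hodge line bundle $\det(\operatorname{Lie}A)^\vee$ is ample on
$\cX$. (It is pulled back from the Siegel moduli space along a finite morphism; see
\cite[\S V.2]{FC} and \cite[Thm.~7.2.4.1]{Lan}.)
\end{enumerate}

Let $Z\subset\cX_k$ be the reduced closed subscheme over which $A$ is not
ordinary. If the connected part of $\cG_x$ has height one, then it is
$\mu_{\ell^\infty}$ and $A_x$ is ordinary. So at each $x\in Z(k)$ this
height is at least two.

\begin{lemma}\label{lem:Lefschetz}
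For $j<d$, the restriction map $H^j(\cX_k)\to H^j(Z)$ is injective.
\end{lemma}

\begin{proof}
The complement $U$ of $Z$ is the non-vanishing locus of the Hasse invariant
of $A$, a section of the $(\ell-1)$st power of the Hodge line bundle. By (3),
$U$ is affine. It is also smooth of pure dimension $d$. Artin vanishing
\cite[Exp.~XIV]{SGA4} and Poincar\'e duality give $H^j_c(U)=0$ for $j<d$.
\end{proof}

We next describe the Hecke operators on $\cX$. Let $x$ be a point of $\cX$
with values in some scheme, and let $C\subset\cG_x$ be a finite locally free
subgroup of order $\ell^i$, with annihilator
$C^\perp\subset\cG_x^\vee[\ell^i]$. The quotient of $A_x$ by
$C^n\times(C^\perp)^n$ inherits an action, a level structure, and a
prime-to-$\ell$ polarisation whose pull-back is $\ell^i$ times the given one.
It thus defines a point $x/C$ of $\cX$. If $f:\cG_x\to\cG_x/C$ is the quotient
map, then the isogeny $A_x\to A_{x/C}$ is given on the two factors in (2) by
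\begin{equation}\label{eqn:isogeny}
\bigl(f,\ \deg(f)\cdot(f^\vee)^{-1}\bigr).
\end{equation}
This is multiplicative in $f$, so $(x/C)/(C'/C)=x/C'$ for $C\subset C'$.

Let $\varphi$ be the $k$-linear Frobenius endomorphism of $\cX_k$. For
$x\in\cX(k)$, the Frobenius isogeny $A_x\to A_x^{(\ell)}$ respects the action
and the level structure, and multiplies the polarisation by $\ell$. Thus
$x/\cG_x[\Fr]=\varphi(x)$. It follows that for any finite subgroup
$E\subset\cG_x(k)$,
\begin{equation}\label{eqn:Frobenius}
x/(\cG_x[\Fr^a]\times E)=\varphi^a(x/E).
\end{equation}

For $0\le i\le n$, let $\cY_i$ classify pairs $(x,C)$, where $x$ is a point of
$\cX_\cO$ and $C\subset\cG_x[\ell]$ has order $\ell^i$. Put $\pi(x,C)=x$ and
$\pi'(x,C)=x/C$. The morphism $\pi$ is projective, as $\cY_i$ is closed in a
Grassmannian of quotients of the coordinate ring of $\cG[\ell]$. It is finite
\'etale over the generic fibre, and has finite fibres over $\cX_k$ by
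Lemma~\ref{lem:subgroups}(1). It is therefore finite, and
Lemma~\ref{lem:weights} makes $\cY_i$ into a weighted correspondence
$\gamma_i$ on $\cX_\cO$.

By smooth and proper base change, the pull-back maps give isomorphisms
$H^j(\cX_k)\cong H^j(\cX_\cO)\cong H^j(X_\Qbar)$. They commute with the
$\gamma_i^*$, and identify $\varphi^*$ with $\Frob_w$. To recognise
$\gamma_i^*$ on the generic fibre, write \eqref{eqn:isogeny} as
$(1,\ell)^i\circ\bigl(f,(f^\vee)^{-1}\bigr)$. The isogeny $(1,\ell)$ is the
action of a central element $z$ of $G(\Q_\ell)$. The quasi-isogenies
$\bigl(f,(f^\vee)^{-1}\bigr)$ preserve the polarisation, and replace the Tate
module of $\cG$ by each of the lattices which contain it with quotient
$\F_\ell^i$. They thus make up the Hecke correspondence of
$\bigl(\diag(\ell^{\pm1}1_i,1_{n-i}),1\bigr)$, with a sign independent of
$i$. So for some $v\in\{w,\wbar\}$ we have
\begin{equation}\label{eqn:Hecke}
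\gamma_i^*=z^i\,T_v^{(i)}\qquad(0\le i\le n).
\end{equation}

\begin{remark}
The identity of $v$ and $z$ depends on the sign conventions for the Shimura
datum and the Hecke action (see \cite[\S2.2]{Kos20}). We use only that $z$ is
an invertible element of the spherical Hecke algebra, and we allow both values
of $v$. The results below are thus independent of these conventions.
\end{remark}

\subsection{The congruence relation below the middle degree}
We keep the notation of the previous subsection.

\begin{theorem}\label{thm:congruence}
Let $j<d$. Over the commutative ring of endomorphisms of $H^j(X_\Qbar)$
generated by $\Frob_w$ and the Hecke operators at $\ell$, the polynomial
$z^nP_v(t/z)$ is divisible by $(t-\Frob_w)(t-\ell\,\Frob_w)$.
\end{theorem}

\begin{proof}
Being ordinary is invariant under isogeny, so $\varphi$ and the $\gamma_i$
restrict to~$Z$. Let $x\in Z(k)$. As $\cX$ is smooth, $x$ lifts to a point
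$\tilde x\in\cX(\cO)$. Choose $R$ so that $M=\cG_{\tilde x}[\ell](R)$ has
dimension $n$. The points of $\cY_i(R)$ above $\tilde x$ are the closures of
the $i$-dimensional subspaces of $M$. By Lemmas~\ref{lem:weights}(2)
and~\ref{lem:subgroups}(2), and by \eqref{eqn:Frobenius},
\[\gamma_{i*}[x]=\sum_{W\subset M,\ \dim W=i}
\varphi_*^{\,i-\dim\Wbar}\,[x/\Wbar].\]
Regard $\Z[Z(k)][t]$ as a $\Z[t,u]$-module, with $u$ acting as $\varphi_*$.
Since $\dim M^0\ge2$, Lemma~\ref{lem:count} shows that
\begin{equation}\label{eqn:cycles}
\sum_{i=0}^nc_i\,t^{n-i}\,\gamma_{i*}[x]\ \in\
(t-u)(t-\ell u)\cdot\Z[Z(k)][t].
\end{equation}

Let $r_m(u)t+r'_m(u)$ be the remainder of $t^m$ on division by
$(t-u)(t-\ell u)$ in $\Z[u][t]$, and consider the weighted correspondences
\[\delta=\sum_ic_i\,r_{n-i}(\varphi)\gamma_i,\qquad
\delta'=\sum_ic_i\,r'_{n-i}(\varphi)\gamma_i\]
on $\cX_k$. By \eqref{eqn:cycles}, the element $t\,\delta_*[x]+\delta'_*[x]$ is a
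multiple of a monic quadratic polynomial in $t$, so it is zero. This holds for
all $x\in Z(k)$. By Lemma~\ref{lem:cycles}, $\delta^*$ and $\delta'^*$ vanish
on $H^j(Z)$, and by Lemma~\ref{lem:Lefschetz} they vanish on
$H^j(\cX_k)=H^j(X_\Qbar)$. On this last space, \eqref{eqn:Hecke} shows that
$t\,\delta^*+\delta'^*$ is the remainder of $z^nP_v(t/z)$ on division by
$(t-\Frob_w)(t-\ell\,\Frob_w)$.
\end{proof}

Consider now a subquotient $\sigma$ of $H^j(X_\Qbar,\cF_V)$ which is
irreducible under the joint action of $G_F$ and the spherical Hecke algebras
at the good places. We call such a $\sigma$ a \emph{constituent}. By Schur's
lemma the Hecke operators act on $\sigma$ by scalars. So $\sigma$ is
irreducible under $G_F$, and each $P_w$ specialises to a polynomial
$P_{w,\sigma}\in\Fpbar[t]$.

\begin{cor}\label{cor:roots}
Let $\sigma$ be a constituent of $H^j(X_\Qbar,\cF_V)$ with $j<d$, and let $w$ be
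a good place. Then $\sigma$ is unramified at $w$, and there are
$v\in\{w,\wbar\}$ and $s\in\Fpbar^\times$ such that
$(t-\alpha/s)(t-\ell\alpha/s)$ divides $P_{v,\sigma}$ for every eigenvalue
$\alpha$ of $\sigma(\Frob_w)$.
\end{cor}

\begin{proof}
The Hochschild--Serre spectral sequence
\[E_2^{a,b}=H^a\bigl(K/K',H^b(X(K')_\Qbar)\otimes V\bigr)\Longrightarrow
H^{a+b}(X_\Qbar,\cF_V)\]
is equivariant for $G_F$ and the Hecke operators. Computing with cochains, we
see that $E_2^{a,b}$ is a subquotient of a finite direct sum of copies of
$H^b(X(K')_\Qbar)$. Thus $\sigma$ is a constituent of $H^b(X(K')_\Qbar)$ for
some $b\le j$, and in particular is unramified at $w$. Apply
Theorem~\ref{thm:congruence} to $X(K')$, let $s$ be the scalar by which $z$
acts on $\sigma$, and evaluate on an eigenvector of $\sigma(\Frob_w)$.
\end{proof}

\subsection{Vanishing and torsion-freeness}
For $\lambda\in\Fpbar^\times$, we say that a polynomial in $\Fpbar[t]$ is
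\emph{$\lambda$-generic} if it has no factor of the form
$(t-\alpha)(t-\lambda\alpha)$. This is the same as being
$\lambda^{-1}$-generic. For $\lambda=1$ it means that the roots are distinct.

\begin{theorem}\label{thm:generic}
If $P_w\bmod\m$ is $\ell$-generic for one good place $w\mid\ell$, then
$H^j(X_\Qbar,\cF_V)_\m=0$ for all $j\ne d$.
\end{theorem}

\begin{proof}
Consider a character of the spherical Hecke algebra at $\ell$ which occurs in
$H^j(X_\Qbar,\cF_V)$. By \eqref{eqn:roots}, the specialisations of $P_w$ and
$P_\wbar$ at this character are either both $\ell$-generic or both not. We
must show that neither is, when $j\ne d$. For $j<d$ this follows from
Corollary~\ref{cor:roots}. For $j>d$, Poincar\'e duality shows that the
transposed character occurs in $H^{2d-j}(X_\Qbar,\cF_{V^\vee})$. As
transposition interchanges $P_w$ and $P_\wbar$, we are reduced to the first case.
\end{proof}

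\begin{cor}\label{cor:Galois}
Suppose that $\m$ has an associated representation $\rho_\m$, and that for some
$g\in G_F$ the characteristic polynomial of $\rho_\m(g)$ is
$\omega(g)$-generic. Then $H^j(X_\Qbar,\cF_V)_\m=0$ for all $j\ne d$.
\end{cor}

\begin{proof}
The good places have density one, and $\rho_\m\oplus\omega$ has finite image.
By the Chebotarev density theorem there are infinitely many good $w$ for which
$\Frob_w$ and $g$ are conjugate in this image. Since
$\omega(\Frob_w)=\ell^{-1}$, Theorem~\ref{thm:generic} applies.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:one} and~\ref{thm:two}]
If $\rho_\m|_\GQp$ is $1$-regular, then Lemma~\ref{lem:regular} below provides
an element $g$ as in Corollary~\ref{cor:Galois}. This proves
Theorem~\ref{thm:two}, of which Theorem~\ref{thm:one} is a special case.
\end{proof}

The next statement contains \cite[Thm.~3.4.2]{EG}. There $\rho_\m$ is
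irreducible by a standing assumption, and further conditions are imposed on
$\rho_\m$ and on $p$.

\begin{cor}\label{cor:EG}
Suppose that $\m$ has an irreducible associated representation $\rho_\m$, and
that $\rho_\m|_\GQp$ is $r$-regular for some $0\le r\le(n-1)/2$. Then
$H^j(X_\Qbar,\cF_V)_\m=0$ for $j\le r$ and for $j\ge2d-r$.
\end{cor}

\begin{proof}
If $r\ge1$, then $r$-regularity implies $1$-regularity. As $r<d$, the claim
follows from Theorem~\ref{thm:two}. It remains to exclude $j=0$ and $j=2d$ using
irreducibility.

Let $w$ be a good place with $\ell\equiv1\pmod p$. By strong approximation,
$\SL_n(\Q_\ell)$ acts trivially on the geometric connected components of the
tower of Shimura varieties \cite[\S2]{Deligne}. So $T_w^{(i)}$ acts on
$H^0(X(K')_\Qbar)$ as its degree times $B^i$, where $B$ is the action of
$\bigl(\diag(\ell,1_{n-1}),1\bigr)$. This degree is the number of
$i$-dimensional subspaces of $\F_\ell^n$, which is congruent to $\binom ni$
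modulo $p$. Hence $P_w$ acts as $(t-B)^n$. Now $H^0(X_\Qbar,\cF_V)$ embeds in
$H^0(X(K')_\Qbar)\otimes V$. So if $\m$ occurs in degree $0$, then
$P_w\bmod\m$ has only one root. The same holds if $\m$ occurs in degree $2d$, by
duality and the same computation at $\wbar$.

In either case the Chebotarev density theorem shows that $\rho_\m(g)$ has only
one eigenvalue for each $g\in G_{F(\zeta_p)}$. As $n\ge2$, this contradicts
Lemma~\ref{lem:character} below.
\end{proof}

\begin{cor}\label{cor:integral}
Under the hypotheses of Theorem~{\em\ref{thm:two}}, the module
$H^j(X_\Qbar,\Zpbar)_\m$ is zero for $j\ne d$ and torsion-free for $j=d$. Under
those of Corollary~{\em\ref{cor:EG}}, it is zero for $j\le r$ and torsion-free
for $j=r+1$.
\end{cor}

\begin{proof}
Let $\Lambda$ be the ring of integers in a sufficiently large finite extension
of $\Q_p$, with uniformiser $\varpi$. If $H^j(X_\Qbar,\Lambda/\varpi)_\m=0$,
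then multiplication by $\varpi$ is surjective on the finitely generated
$\Lambda$-module $H^j(X_\Qbar,\Lambda)_\m$, and injective on
$H^{j+1}(X_\Qbar,\Lambda)_\m$. So the first module is zero and the second is
torsion-free. Now extend scalars to $\Zpbar$.
\end{proof}

\subsection{The case of $U(2,1)$}
For the rest of this section we take $n=3$.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
By the Jordan--H\"older theorem it is enough to consider a constituent
$\sigma$ of $H^1(X_\Qbar,\cF_V)$. Let $w$ be a good place with
$\ell\equiv1\pmod p$. By Corollary~\ref{cor:roots}, each eigenvalue $\alpha$ of
$\sigma(\Frob_w)$ gives a repeated root $\alpha/s$ of $P_{v,\sigma}$. A cubic has
at most one repeated root, so $\sigma(\Frob_w)$ has only one eigenvalue. By the
Chebotarev density theorem the same is true of $\sigma(g)$ for all
$g\in G_{F(\zeta_p)}$. Lemma~\ref{lem:character} below shows that $\sigma$ is a
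character.
\end{proof}

\begin{remark}
As Koshikawa observes in \cite[\S1]{Kos20}, the hypothesis
$\SL_3(\F_q)\subset\rho_\m(G_F)$ of Theorem~\ref{thm:one} is also enough by
itself. The group $\SL_3(\F_q)$ is perfect, so it lies in
$\rho_\m(G_{F(\zeta_p)})$. It contains an element with distinct eigenvalues,
namely a generator of the norm one subgroup of $\F_{q^3}^\times$. So
Corollary~\ref{cor:Galois} applies with $\omega(g)=1$.
\end{remark}

\section{Lemmas on Galois representations}\label{sec:group}

\subsection{Regular representations}\label{subsec:regular}
We first recall the definition of regularity from \cite[\S2.2]{EG}. Let
$\omega_m$ be a fundamental character of niveau $m$ of the inertia group
$I\subset\GQp$, so that $\omega=\omega_m^{1+p+\dots+p^{m-1}}$ on $I$. An
irreducible $m$-dimensional $\Fpbar$-representation of $\GQp$ restricts to $I$
as a sum of $m$ distinct characters $\omega_m^{bp^i}$ with $0\le i<m$, for some
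$0\le b<p^m-1$. Its \emph{exponents} are the $m$ digits of $b$ in base $p$,
viewed in $\Z/p\Z$. The exponents $a_1,\dots,a_n$ of an arbitrary
$\rho:\GQp\to\GL_n(\Fpbar)$ are those of its Jordan--H\"older factors, taken
together. One calls $\rho$ \emph{$r$-regular} if the residues $a_i+e$, for
$1\le i\le n$ and $0\le e\le r+1$, are pairwise distinct.

\begin{lemma}\label{lem:regular}
If $\rho:\GQp\to\GL_n(\Fpbar)$ is $1$-regular, and $g\in I$ lifts a topological
generator of the tame inertia group, then the characteristic polynomial of
$\rho(g)$ is $\omega(g)$-generic.
\end{lemma}

\begin{proof}
Let $\psi_1,\dots,\psi_n$ be the Jordan--H\"older factors of $\rho|_I$. Write
$\psi_i=\omega_{m_i}^{b_i}$ with $0\le b_i<p^{m_i}-1$, where $m_i$ is the size
of the orbit of $\psi_i$ under $\psi\mapsto\psi^p$. Multiplication by $p$ modulo
$p^m-1$ permutes the $m$ digits cyclically, so the exponents of $\rho$ are the
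residues of $b_1,\dots,b_n$ modulo $p$.

The eigenvalues of $\rho(g)$ are the $\psi_i(g)$. Suppose that
$\psi_j(g)=\omega(g)\psi_i(g)$ for some $i\ne j$. Then $\psi_j=\omega\psi_i$, by
the choice of $g$. Since $\omega^p=\omega$, we have $m_i=m_j=m$, say, and so
\[b_j=b_i+(1+p+\dots+p^{m-1})-\varepsilon(p^m-1)\qquad\text{with }
\varepsilon\in\{0,1\}.\]
Thus $b_j$ is congruent to $b_i+1$ or $b_i+2$ modulo $p$, contradicting
$1$-regularity.
\end{proof}

\subsection{Representations with a single eigenvalue}
The following lemma is extracted from \cite[\S3]{Kos20}. It is not needed for
Theorems~\ref{thm:one} and~\ref{thm:two}.

\begin{lemma}\label{lem:character}
Let $\sigma:G_F\to\GL_m(\Fpbar)$ be irreducible. If $\sigma(g)$ has only one
eigenvalue for each $g\in G_{F(\zeta_p)}$, then $m=1$.
\end{lemma}

\begin{proof}
The group $\Gamma=\sigma(G_F)$ is finite, and $\Gamma'=\sigma(G_{F(\zeta_p)})$
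is a normal subgroup with cyclic quotient. Let $\Delta$ be the group of scalars
in $\Gamma'$; its order is prime to $p$. Each element of $\Gamma'$ is a scalar
multiple of a unipotent matrix, so $\Gamma'/\Delta$ is a $p$-group. Hence
$\Gamma'=\Delta\times P$, where $P$ is the unique Sylow $p$-subgroup of
$\Gamma'$. The $p$-group $P$ has non-zero invariants and is normal in $\Gamma$,
so it is trivial by irreducibility. Thus $\Gamma$ is cyclic modulo a central
subgroup. It is therefore abelian, and $m=1$.
\end{proof}

\end{document}
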